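\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\af}{\mathfrak{a}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\TE}{TE}
\DeclareMathOperator{\EA}{EA}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Extremal quasiconformal mappings of tori]{Extremal quasiconformal mappings of tori and the Earle--Ahlfors dilatation}
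\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farb and Looijenga recovered the distance on $X_n=\SL(n,\Rb)/\SO(n)$ by minimizing a ``total expansion'' over volume-preserving Lipschitz maps between flat tori. We remove the volume hypothesis, using the conformal form of their potential. We then study a smaller potential, the Earle--Ahlfors dilatation, which is the supremum of the pointwise distance between conformal structures. In dimension $3$ we compute its infimum in every homotopy class of nonzero degree. The affine maps are the only extremal maps up to distance $4.347\ldots$, and this radius is sharp. In every dimension we compute the infimum up to an additive constant, and we determine the invariant Finsler metrics on $X_n$ for which affine maps always minimize the pointwise dilatation.
\end{abstract}

\maketitle

\section{Introduction}

The points of $X_n=\SL(n,\Rb)/\SO(n)$ are the marked flat $n$-tori of unit volume. Farb and Looijenga \cite{FL26} recently obtained the Riemannian distance $d_{X_n}$ from an extremal mapping problem, as Teichm\"uller had done for $n=2$. Among the \emph{volume-preserving} Lipschitz maps in a homotopy class, their total expansion $\TE$ is minimized exactly by the affine maps, and the minimum is $d_{X_n}$. They prove the same for a Hilbert--Schmidt potential, which we do not treat. For $\TE$ the volume hypothesis is necessary \cite[Example 2.5]{FL26}.

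Teichm\"uller's theorem differs from this in two ways. All quasiconformal maps compete in it, and its potential is the supremum of a single pointwise quantity, whereas $\TE$ combines several suprema. The natural pointwise quantity is the distance in $X_n$ between the given conformal structure and the one pulled back by $f$. Its essential supremum $\EA(f)$ is, up to normalization, the logarithm of the \emph{Earle--Ahlfors dilatation}. Ahlfors introduced this dilatation in 1975 and asked whether the affine map minimizes it in Gr\"otzsch's box problem; see \cite[\S1]{Ag81}. Agard \cite{Ag81} proved that it does when $n=3$ and the dilatation is small. Agard and Fehlmann \cite{AF86} treated higher dimensions and uniqueness, again under a bound on the dilatation. On the other hand, Martin, Ghiba and Neff \cite{MGN} showed that for $n\ge3$ no strictly monotone function of this pointwise distance is rank-one convex.

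We first remove the volume hypothesis, by passing to the conformal total expansion $\TE'$. We then solve the extremal problem for $\EA$, exactly when $n=3$ and up to an additive constant for every $n$.

\subsection{Main theorem}
Throughout, $\Tc_0$ and $\Tc_1$ are flat tori of dimension $n\ge2$ and of arbitrary volumes. We fix a homotopy class $\Fc$ of maps $\Tc_0\to\Tc_1$ of nonzero degree, and orient the tori so that the degree is positive. Let $\varphi$ be the derivative of the affine maps in $\Fc$. Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$ be the logarithms of the singular values of $(\det\varphi)^{-1/n}\varphi$. For marked tori of unit volume, the Euclidean norm $|\lambda|$ is their distance $d_{X_n}$, normalized as in \cite{FL26}.

The competitors are all quasiregular maps in $\Fc$; in degree one these are the quasiconformal homeomorphisms. We write $\delta(\Fc)$ for the infimum of $\EA$ over them. Precise definitions are in \S\ref{sec:defs}.

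\begin{theorem}[{\bf Main Theorem}]\label{thm:main}\
\begin{enumerate}
\item The minimum of $\TE'$ is $|\lambda|$, and only the affine maps attain it.

\item Let $n=3$. Let $h_*$ be the positive solution of $h=2\coth\frac h2+\frac23\coth^3\frac h2$, and put $R_*:=\sqrt2\,h_*=4.347\ldots$. If $|\lambda|\le R_*$, then the minimum of $\EA$ is $|\lambda|$, and only the affine maps attain it. For every $R>R_*$ there is a class with $\delta(\Fc)<|\lambda|=R$.

\item There is a constant $C_n$ such that
\[
M(\lambda)\le\delta(\Fc)\le M(\lambda)+C_n,\qquad\text{where}\quad M(\lambda):=\max_{0<k<n}\frac{\lambda_1+\dots+\lambda_k}{\sqrt{k(n-k)/n}}.
\]
The affine maps are the only minimizers of $\EA$ if $|\lambda|\le\frac12$, or if $\lambda$ has at most two distinct entries. If $\lambda$ has at least three distinct entries, they are not minimizers in any class with vector $t\lambda$ and $t$ large.
\end{enumerate}
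\end{theorem}

Part (2) is a consequence of an exact formula for $\delta$. For $\mu=(\mu_1\ge\mu_2\ge\mu_3)$ with sum zero, put
\[
\Psi(\mu):=\max_{t\in\Rb}\frac{\cosh(\mu_1-t)-\cosh(\mu_2-t)+\cosh(\mu_3-t)}{\cosh 3t}.
\]
Let $m(R)$ be the maximum of $\Psi$ on the arc $|\mu|=R$.

\begin{theorem}[{\bf The solution in dimension three}]\label{thm:three}
The function $m$ is continuous and strictly increasing. The value $m(R)$ is attained exactly where $|\mu_2|=\beta(R)$, for a number $\beta(R)\ge0$ which vanishes if and only if $R\le R_*$. For $n=3$:
\begin{enumerate}
\item If $|\lambda_2|\ge\beta(|\lambda|)$, then $\delta(\Fc)=|\lambda|$ and only the affine maps attain it.
\item If $|\lambda_2|<\beta(|\lambda|)$, then $\delta(\Fc)=m^{-1}(\Psi(\lambda))<|\lambda|$.
\end{enumerate}
\end{theorem}

\begin{remarks}\
\begin{enumerate}
\item On the maps considered in \cite{FL26} one has $\TE'=\TE$, so Part (1) contains their theorem on $\TE$. Always $\EA\le\TE'$, so unique extremality for $\EA$ is the stronger statement.

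\item The theorems also hold for Gr\"otzsch's problem, and so answer Ahlfors' question completely for $n=3$. Indeed, a face-preserving quasiconformal map between rectangular boxes extends by reflection to a map of tori, and the maps we construct can be taken affine on the boundary of a box.

\item Composition and inversion of maps show that $\delta$ is a metric on $X_n$. Part (3) gives
\[
K_n^{-1}d_{X_n}\le\delta\le d_{X_n},\qquad K_n^2:=\frac1n\sum_{k=1}^n\Big(\sqrt{k(n-k)}-\sqrt{(k-1)(n-k+1)}\Big)^2,
\]
with both constants optimal. The two metrics agree at short range, so $d_{X_n}$ is the path metric of $\delta$.

\item The radius $\frac12$ is a result of the Agard--Fehlmann type, included for completeness. We do not claim that it improves on theirs. For $n\ge4$ we do not find the sharp radius, and show only that it lies between $\frac12$ and $5$.
\end{enumerate}
\end{remarks}

\subsection{Distortion vectors and their potentials}\label{sec:defs}
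Let $\af\subset\Rb^n$ consist of the vectors with sum zero, and $\af^+\subset\af$ of the nonincreasing ones. Put $\omega_k(\mu):=\mu_1+\dots+\mu_k$. The \emph{distortion vector} $\mu(B)\in\af^+$ of a matrix with $\det B>0$ lists the logarithms of the singular values of $(\det B)^{-1/n}B$. Thus $\lambda=\mu(\varphi)$ and
\[
\|\wedge^kB\|=(\det B)^{k/n}e^{\omega_k(\mu(B))}.
\]
A map $f\in\Fc$ is \emph{quasiregular} if it is continuous and of class $W^{1,n}$, its Jacobian $J_f$ is positive almost everywhere, and $\mu(Df)$ is essentially bounded.

\begin{definition}[{\bf The two potentials}]
Define $\Lambda(f)\in\af$ by $\omega_k(\Lambda(f))=\esssup\omega_k(\mu(Df))$, and put
\[
\TE'(f):=|\Lambda(f)|,\qquad \EA(f):=\esssup|\mu(Df)|.
\]
\end{definition}

The potential $\TE'$ is defined in \cite[Remark 1.5]{FL26}, where it is discussed for surfaces.

An invariant Finsler metric on $X_n$ is given by a permutation-invariant norm $N$ on $\af$; we allow $N(-\mu)\ne N(\mu)$. Put $\EA_N(f):=\esssup N(\mu(Df))$, with infimum $\delta_N(\Fc)$, and
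\[
c_k:=\max_{N(\mu)\le1}\omega_k(\mu),\qquad N^\square(\lambda):=\max_{0<k<n}\omega_k(\lambda)/c_k\ \le N(\lambda).
\]
For the Euclidean norm, $c_k=\sqrt{k(n-k)/n}$ and $N^\square=M$.

\begin{theorem}[{\bf Pointwise potentials at large distance}]\label{thm:finsler}
For each $\varepsilon>0$ there is a constant $C=C(N,\varepsilon)$ such that
\[
N^\square(\lambda)\le\delta_N(\Fc)\le(1+\varepsilon)N^\square(\lambda)+C.
\]
If the sequence $c_0=0,c_1,\dots,c_n=0$ is strictly concave, one can take $\varepsilon=0$. The upper bound is achieved by Lipschitz maps of constant Jacobian. In particular, the affine maps minimize $\EA_N$ in every class if and only if $N=N^\square$ on $\af^+$.
\end{theorem}

So for $n\ge3$ the potential $\TE$ of \cite{FL26} cannot be replaced by $\EA$, even among volume-preserving maps.

\subsection{Computational resource disclosure and acknowledgements}
This paper was written by Claude, an AI model. The proofs use no machine computation. The argument for Part (1) adapts that of \cite{FL26}; extremality for the inner and outer dilatations is studied by Greenfield and Ji \cite{GJ21}. The use of laminates to defeat the affine map goes back to Iwaniec \cite{Iw98}. Our calibrations in dimension three are related to the description of polyconvexity by signed singular values \cite{Mi05,WP}, and to the use of $F+\operatorname{Cof}F$ in \cite{GWN}. Fehlmann continued the study of extremal problems in space in \cite{Fe87}. We have not been able to consult that paper, and we claim no priority for the bare fact that affine maps can fail to minimize $\EA$.

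\section{Proof of Parts (1) and (3) of Theorem \ref{thm:main}}

\subsection{Setup}
The potentials are unchanged when a flat metric is rescaled, so we may prescribe $\det\varphi$. In this section $\det\varphi=1$. We choose orthonormal bases in which $\varphi$ is the positive diagonal matrix with nonincreasing entries. Integrals are taken with respect to the invariant probability measure on $\Tc_0$.

We use a standard fact about majorization \cite[Ch.~2]{MOA11}. Let $x\in\af^+$ and $z\in\af$ satisfy $\omega_k(x)\le\omega_k(z)$ for all $k$. Then $x$ arises from $z$ by permutations and finitely many \emph{transfers}, each moving two entries towards each other and keeping their sum. Hence $|x|\le|z|$, with equality only if $x=z$. In particular $\EA\le\TE'$.

\begin{lemma}\label{lem:average}
Let $f\in\Fc$ be quasiregular. Then $\int\wedge^kDf=\wedge^k\varphi$ for $1\le k\le n$. If $Df$ has the same singular values as $\varphi$ almost everywhere, then $f$ is affine.
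\end{lemma}

\begin{proof}
A lift of $f$ is $\varphi$ plus a periodic map. If that map is smooth, the identity is Stokes' theorem (compare \cite[\S2.2]{FL26}). The general case follows by approximation in $W^{1,n}$. The case $k=1$ gives $\int\|Df-\varphi\|_{\rm HS}^2=\int\|Df\|^2_{\rm HS}-\|\varphi\|^2_{\rm HS}$, which proves the last assertion.
\end{proof}

\subsection{Minimizing the conformal total expansion}

\begin{lemma}\label{lem:omega}
For $0<k<n$ we have $\esssup\omega_k(\mu(Df))\ge\omega_k(\lambda)$. If equality holds, then $J_f=1$ and $\omega_k(\mu(Df))=\omega_k(\lambda)$ almost everywhere.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:average}, $e^{\omega_k(\lambda)}=\|\wedge^k\varphi\|\le\int e^{\omega_k(\mu(Df))}J_f^{k/n}$ and $\int J_f=1$. By Jensen's inequality $\int J_f^{k/n}\le1$, with equality only if $J_f=1$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Part (1) of Theorem \ref{thm:main}]
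Lemma \ref{lem:omega} and majorization give $|\Lambda(f)|\ge|\lambda|$, with equality only if $\Lambda(f)=\lambda$. In that case $J_f=1$ and $\mu(Df)=\lambda$ almost everywhere, so $f$ is affine by Lemma \ref{lem:average}.
\end{proof}

\subsection{A linear algebra lemma}
Our competitors come from the following classical description of rank-one perturbations.

\begin{lemma}\label{lem:pencil}
Let $\chi$ be a monic polynomial with distinct real roots $a_1,\dots,a_r$. Let $\eta$ be a real polynomial of degree less than $r$ with $\eta(a_j)/\chi'(a_j)>0$ for all $j$. Put $x_j:=\sqrt{\eta(a_j)/\chi'(a_j)}$. Then for all $\theta\in\Rb$ the symmetric matrix $\diag(a)+\theta xx^T$ has characteristic polynomial $\chi-\theta\eta$.
\end{lemma}

\begin{proof}
After division by $\chi(z)$, both polynomials become $1-\theta\sum_jx_j^2/(z-a_j)$.
\end{proof}

The \emph{lamination hull} $U^{lc}$ of a set $U$ of matrices is the smallest set which contains $U$ and which, with any two matrices whose difference has rank one, contains the segment between them. We quote the following form of convex integration.

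\begin{theorem}[{M\"uller--\v Sver\'ak \cite{MS99}, \cite[\S3]{MS03}}]\label{thm:MS}
Let $U$ be a bounded set which is open in $\Rb^{n\times n}$, or relatively open in $\SL(n,\Rb)$. Let $\varphi\in U^{lc}$ and let $\Omega$ be a parallelepiped. Then there is a Lipschitz map $f:\Omega\to\Rb^n$ with $f=\varphi$ on $\partial\Omega$ and $Df\in U$ almost everywhere.
\end{theorem}

When $\Omega$ is a fundamental domain for $\Tc_0$, such a map descends to an element of $\Fc$.

\subsection{Proof of Theorem \ref{thm:finsler}}
The \emph{profile} of $\mu\in\af^+$ is $\omega(\mu):=(\omega_k(\mu))_{0<k<n}$. The profiles are the sequences which become concave when padded by $\omega_0=\omega_n=0$. A profile is strictly concave when the entries of $\mu$ are distinct. A nonzero profile has positive entries. We compare profiles, and take their maxima, coordinatewise.

Let $U_t:=\{B\in\SL(n,\Rb):N(\mu(B))<t\}$, and let $H_t$ be the set of profiles of the $\mu(B)$ with $B\in U_t^{lc}$. Both $U_t$ and its hull are invariant under left and right rotations. Hence every matrix in $\SL(n,\Rb)$ with profile in $H_t$ lies in $U_t^{lc}$.

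Any profile below an element of $H_t$ lies in $H_t$. It suffices to check this for a transfer, which replaces singular values $a,b$ by closer ones $a',b'$ with the same product. If $x^2=a^2+b^2-a'^2-b'^2$, the two blocks $\left(\begin{smallmatrix}a'&\pm x\\0&b'\end{smallmatrix}\right)$ have singular values $a,b$. Their difference has rank one and their midpoint is $\diag(a',b')$.

Call a profile $u$ \emph{reachable} if there is a constant $C$ with $tu\in H_{t+C}$ for all $t\ge0$. A profile below a reachable one is reachable, and so is $\omega(\mu)$ when $N(\mu)\le1$. Call $\omega(\mu)$ and $\omega(\nu)$ \emph{adjacent} if the intervals $[\mu_j,\nu_j]$ with $\mu_j<\nu_j$ are pairwise disjoint, and so are the intervals $[\nu_j,\mu_j]$ with $\nu_j<\mu_j$.

\begin{lemma}\label{lem:join}
If $u$ and $v$ are adjacent and reachable, and $w:=\max(u,v)$ is a profile, then $w$ is reachable.
\end{lemma}

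\begin{proof}
Assume $u=\omega(\mu)\ne v=\omega(\nu)$ and fix $t>0$. For the indices with $\mu_j\ne\nu_j$, let $\epsilon_j$ be the sign of $\nu_j-\mu_j$, and put $a_j:=\epsilon_je^{t\mu_j}$ and $b_j:=\epsilon_je^{t\nu_j}$. Then $a_j<b_j$ and the intervals $[a_j,b_j]$ are disjoint. So Lemma \ref{lem:pencil} applies to $\chi=\prod(z-a_j)$ and $\eta=\chi-\prod(z-b_j)$, because
\[
\frac{\eta(a_j)}{\chi'(a_j)}=(b_j-a_j)\prod_{i\ne j}\frac{a_j-b_i}{a_j-a_i}>0.
\]
Multiply the resulting matrices by $\diag(\epsilon_j)$, and append the remaining $e^{t\mu_j}$ as a diagonal block. We obtain a rank-one segment $B_\theta$, $0\le\theta\le1$, in $\SL(n,\Rb)$ whose ends have profiles $tu$ and $tv$. It lies in $U_{t+C}^{lc}$, with $C$ independent of $t$.

The matrix $\wedge^kB_\theta$ is affine in $\theta$, and the larger of its norms at the two ends is $e^{tw_k}$. By the triangle inequality, its norm is less than $e^{tw_k}/(2n+1)$ for at most one $\theta\in\{0,\frac1n,\dots,1\}$. Some $\theta$ in this set therefore avoids the exceptions for all $k$. The profile of that $B_\theta$ is at least $tw-\log(2n+1)\ge(t-C')w$, with $C'$ independent of $t$. Hence $(t-C')w\in H_{t+C}$ for all $t>C'$.
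\end{proof}

\begin{proposition}\label{prop:reach}
Every strictly concave profile $w$ with $w_k\le c_k$ for all $k$ is reachable.
\end{proposition}

\begin{proof}
The $k$th \emph{tent} of $w$ is the profile which equals $w_k$ at $k$ and is linear on either side. It is reachable, since it lies below the profile of a vector with $N\le1$ and $\omega_k=c_k$.

We shall find $\theta<1$ such that $w$ is reachable whenever $\theta w$ and the tents of $w$ are. The argument is invariant under scaling, so the same $\theta$ serves for each $\theta^jw$. Since $\theta^jw$ is reachable for large $j$, descending induction then proves the proposition. Let $e_j$ denote the standard basis vectors.

\emph{Step 1.} Fix $k$ and start with the $k$th tent $v=\omega(\mu)$. It satisfies $v_k=w_k$, $v_j<w_j$ for $j\neq k$, and $\mu_k>\mu_{k+1}$. These conditions will be preserved. For $j=1,\dots,k-1$ in turn, choose a small $\varepsilon>0$ and put
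\[
v':=\omega\big(\mu+\varepsilon(e_j-2e_k+e_{k+1})\big).
\]
This is a profile, because for $j>1$ the previous move made $\mu_{j-1}>\mu_j$. It is adjacent to $v$. It is strictly below $w$ in every coordinate, so it is reachable if $\theta$ is close enough to $1$. By Lemma \ref{lem:join} we may replace $v$ by $\max(v,v')=\omega(\mu+\varepsilon(e_j-e_k))$. Then do the same for $j=n,\dots,k+2$, using the vectors $\mu-\varepsilon(e_j-2e_{k+1}+e_k)$. The result is a strictly concave reachable profile $v\le w$ with $v_k=w_k$.

\emph{Step 2.} Subdivide the segment from $v$ to $w$ finely, by points $v=v^0\le\dots\le v^l=w$. Put $\tilde v^i:=\theta v^i+(1-\theta)w_ke_k$. For $\theta$ close to $1$, the profiles $\tilde v^i$ and $\theta v^{i+1}$ are strictly concave and close to each other, hence adjacent. Their maximum is $\tilde v^{i+1}$. Since $\tilde v^0\le v$ and $\theta v^{i+1}\le\theta w$, Lemma \ref{lem:join} shows inductively that $\theta w+(1-\theta)w_ke_k$ is reachable.

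\emph{Step 3.} The maximum of these $n-1$ profiles is $w$. For $\theta$ close to $1$ all their partial maxima are close to $w$, so Lemma \ref{lem:join} applies to them successively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finsler}]
Lemma \ref{lem:omega} gives $\omega_k(\lambda)\le c_k\EA_N(f)$, which is the lower bound.

Suppose that $\omega(\lambda)\le tw$ with $w$ reachable. Then $\varphi\in U_{t+C}^{lc}$, and Theorem \ref{thm:MS} gives a Lipschitz map $f\in\Fc$ with $J_f=1$ and $\EA_N(f)\le t+C$. Now $\omega(\lambda)\le N^\square(\lambda)\,c$. If $c$ is strictly concave, take $w=c$.

In general, fix a strictly concave profile $u^0\le c$. For each profile $u\le c$, the profile $w=(u+\varepsilon u^0)/(1+\varepsilon)$ is reachable by Proposition \ref{prop:reach}, and $u<(1+\varepsilon)w$ in every coordinate. By compactness, finitely many such $w$ suffice for all $u\le c$. This gives the upper bound. The last assertion follows on applying the bounds to $t\lambda$ with $t$ large.
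\end{proof}

\begin{proof}[Proof of Part (3) of Theorem \ref{thm:main}]
The sequence $c_k=\sqrt{k(n-k)/n}$ is strictly concave, so Theorem \ref{thm:finsler} gives the bounds. By Cauchy--Schwarz, $\omega_k(\mu)\le c_k|\mu|$ on $\af^+$, with equality exactly when $\mu_1=\dots=\mu_k$ and $\mu_{k+1}=\dots=\mu_n$. If $\lambda$ has three distinct entries, then $M(\lambda)<|\lambda|$, and the last assertion follows.

Now assume $\EA(f)\le R:=|\lambda|$. We must show in the two remaining cases that $f$ is affine. If $\lambda$ has at most two distinct entries, then $\omega_k(\mu(Df))\le c_kR=\omega_k(\lambda)$ for some $0<k<n$. Lemma \ref{lem:omega} and the equality case just described give $J_f=1$ and $\mu(Df)=\lambda$. So $f$ is affine.

Let $0<R\le\frac12$. The matrix $A:=\diag((R+\lambda_j)e^{-\lambda_j})$ is positive. By von Neumann's trace inequality,
\[
\tr(A\,Df)\le J_f^{1/n}\sum_j(R+\lambda_j)e^{x_j},
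\]
where $\lambda+x$ is a rearrangement of $\mu(Df)$. Here $\sum x_j=0$, $\langle\lambda,x\rangle\le-\frac12|x|^2$ and $x_j\le R-\lambda_j<1$. The last bound gives $e^{x_j}\le1+x_j+\frac12x_j^2\big(1+\frac12(R-\lambda_j)\big)$. Since $(R+\lambda_j)\big(1+\frac12(R-\lambda_j)\big)<2R\le1$, the sum above is at most $nR$, with equality only for $x=0$. But $\int\tr(A\,Df)=nR$ and $\int J_f^{1/n}\le1$. Hence $x=0$ and $J_f=1$ almost everywhere, and $f$ is affine.
\end{proof}

The number $K_n$ of the introduction is the length of the vector with profile $c$. Majorization gives $|\lambda|\le K_nM(\lambda)$, with equality on the multiples of that vector. This proves the comparison stated there, and its sharpness.

\begin{example}[{\bf The linear dilatation}]
Take $N(\mu)=\max\mu_j-\min\mu_j$, so that $e^{\EA_N(f)}$ is the linear dilatation of $f$. Then $c_k=k(n-k)/n$ is strictly concave. If $\omega(\lambda)=tc$, then $N(\lambda)=(2-\frac2n)t$, while $t\le\delta_N(\Fc)\le t+C$. Rescaled lifts $x\mapsto\tilde f(jx)/j$ converge uniformly to $\varphi$. So a limit of maps of linear dilatation at most $H$ can have linear dilatation of order $H^{2-2/n}$.

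Iwaniec \cite{Iw98} discovered that the linear dilatation can increase in the limit when $n\ge3$. Hashemi and Martin \cite{HM} obtained increases by any factor less than $\sqrt2$, and suggested that $\sqrt2$ is optimal. We see that the factor is unbounded. We also see that the value $e^{\lambda_1-\lambda_n}$ given for this infimum in \cite[Remark 2.6]{FL26} is not correct for $n\ge3$; their main theorem does not use it.
\end{example}

\section{The extremal problem in dimension three}

Put $E:=\diag(1,-1,1)$. The characteristic polynomial of $E\,Df$ has the same average as that of $E\varphi$, which will give our lower bounds. Lemma \ref{lem:pencil} realizes suitable lines of cubics by rank-one lines of matrices, which will give matching upper bounds.

\subsection{A family of calibrations}
We use the coordinates
\[
\mu=(h+\tfrac y3,\,-\tfrac{2y}3,\,-h+\tfrac y3),\qquad h\ge0,
\]
on the half-plane $\mu_1\ge\mu_3$ of $\af$. Then $|\mu|^2=2h^2+\frac23y^2$, and $\af^+$ is the sector $|y|\le h$. With $\kappa:=\cosh h$, put
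\begin{align*}
X&:=e^{\mu_1}-e^{\mu_2}+e^{\mu_3}=e^{y/3}(2\kappa-e^{-y}),\\
Y&:=e^{-\mu_1}-e^{-\mu_2}+e^{-\mu_3}=e^{-y/3}(2\kappa-e^{y}).
\end{align*}
The \emph{mirror symmetry} $y\mapsto-y$ exchanges $X$ and $Y$, and $X>\max(Y,0)$ when $y>0$. Since $XY=1+4\kappa(\kappa-\cosh y)$, the sector $\af^+$ is given by $XY\ge1$.

The function
\[
G(u,v):=\sup_{s>0}\frac{us+vs^2}{1+s^3}
\]
is convex, symmetric and homogeneous. Where $\max(u,v)>0$ it is positive and strictly increasing in each variable. For $u>0$, a maximum point $s$ with value $m$ satisfies
\begin{equation}\label{eq:scale}
us=m(2-s^3),\qquad vs^2=m(2s^3-1).
\end{equation}
Thus $s^3<2$ and $v/u=(2s^2-s^{-1})/(2-s^3)$. On $0<s^3<2$ this expression has positive derivative and takes all real values. So $s$ is unique, and is a smooth increasing function of $v/u$. We call it the \emph{optimal scale}. Conversely, \eqref{eq:scale} with $u,m>0$ implies $G(u,v)=m$.

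For $\rho>0$ put $\Psi_\rho:=G(X,\rho Y)$. The substitution $s=e^{2t}$ shows that $\Psi_1=\Psi$. Mirror symmetry turns $\Psi_\rho$ into $\rho\Psi_{1/\rho}$. Let $m_\rho(R)$ be the maximum of $\Psi_\rho$ on the half-disc $|\mu|\le R$. As $\Psi_\rho$ increases strictly with $h$, this maximum is attained only on the semicircle $\Gamma_R:=\{|\mu|=R\}$. Hence $m_\rho$ is continuous and strictly increasing.

\begin{proposition}\label{prop:cal}
If $\EA(f)\le R$, then $\Psi_\rho(\lambda)\le m_\rho(R)$. Suppose moreover that $\Psi_\rho$ attains its maximum on $\Gamma_R$ exactly at $\lambda$, or that $\rho=1$ and it does so exactly at $\lambda$ and its mirror image. Then $f$ is affine.
\end{proposition}

\begin{proof}
Rescale so that $\det\varphi=s_0^3$, where $s_0$ is the optimal scale for $\Psi_\rho(\lambda)$. At a point of $\Tc_0$ put $s^3:=J_f$, and write $A:=E\,Df=O_1\diag(\sigma)O_2$ with $O_1,O_2$ orthogonal and $\sigma_j>0$. The orthogonal matrix $O:=O_2O_1$ has determinant $-1$, so $O_{jj}\le1$ and $\tr O\le1$. With $\psi_j:=\sigma_j+\rho s^3/\sigma_j$ we get
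\[
\tr A+\rho s^3\tr A^{-1}=\sum_jO_{jj}\psi_j\le\sum_j\psi_j-2\min_j\psi_j .
\]
The right side equals $sX(\mu)+\rho s^2Y(\mu)$ for a rearrangement $\mu$ of $\mu(Df)$ lying in our half-plane. Therefore
\[
\tr A+\rho s^3\tr A^{-1}\le m_\rho(R)(1+s^3).
\]
Both sides are affine in the minors of $Df$. By Lemma \ref{lem:average}, integration gives
\[
s_0X(\lambda)+\rho s_0^2Y(\lambda)\le m_\rho(R)(1+s_0^3),
\]
which is the first assertion.

Under the further hypothesis, equality holds. So almost everywhere $\mu$ maximizes $\Psi_\rho$ and $s$ is its optimal scale. If $\rho=1$ and $\lambda$ differs from its mirror image, then the latter has optimal scale $1/s_0\ne s_0$. Since $\int s^3=s_0^3$, it occurs only on a null set. Thus $\mu=\lambda$ and $s=s_0$ almost everywhere, and Lemma \ref{lem:average} applies.
\end{proof}

\subsection{The second variation}
Fix $R>0$ and parametrize $\Gamma_R$ by $y$. A dot denotes $d/dy$, so that $\dot h=-y/3h$. Let $y_R>0$ be the parameter at which $y=h$. For $y\ge0$ and $h>0$ put
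\begin{gather*}
\tau:=\frac{\tanh h}h,\qquad\theta:=y\tau,\qquad\xi:=\frac{\kappa\theta+\sinh y}{\kappa+\cosh y},\qquad\nu:=\frac{\cosh y-\xi\sinh y}{\kappa},\\
a:=\frac{\theta\xi}3,\qquad b:=\frac\tau3-\frac{y^2(1-\tau)}{9h^2},\qquad L:=4(2-\nu)(a+b)-(1-\nu+a)^2.
\end{gather*}
Then $\dot\kappa=-\kappa\theta/3$ and $\ddot\kappa=-\kappa b$, so
\begin{equation}\label{eq:derivs}
\begin{aligned}
\dot X&=\tfrac23e^{y/3}(\kappa-\kappa\theta+e^{-y}),&\ddot X&=e^{y/3}\big(\kappa(\tfrac29-2b-\tfrac49\theta)-\tfrac49e^{-y}\big),\\
\dot Y&=-\tfrac23e^{-y/3}(\kappa+\kappa\theta+e^{y}),&\ddot Y&=e^{-y/3}\big(\kappa(\tfrac29-2b+\tfrac49\theta)-\tfrac49e^{y}\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:hess}
If $\dot\Psi_\rho(y)=0$, then $\xi<1$ and $\ddot\Psi_\rho(y)$ has the sign of $-L$.
\end{lemma}

\begin{proof}
Let $m$ be the critical value and $s$ the optimal scale. The function
\[
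F(y,t):=2m\cosh(3t/2)-e^{-t/2}X-\rho e^{t/2}Y
\]
vanishes together with its gradient at the given $y$ and $t=\log s$. We shall see that $F_{tt}>0$ there. It follows that the sign of $\ddot\Psi_\rho$ is opposite to that of the Hessian determinant of $F$.

After multiplying $F$ by a positive constant, the coefficients of $-X$ and $-Y$ at this point are $\alpha_1=\frac12(1+\zeta)e^{-y/3}$ and $\alpha_2=\frac12(1-\zeta)e^{y/3}$, for some $|\zeta|<1$. By \eqref{eq:derivs}, the equation $F_y=0$ says that $\zeta=\xi$. Using $F=0$, we then find
\begin{align*}
F_{tt}&=2(\alpha_1X+\alpha_2Y)=2\kappa(2-\nu),\\
F_{ty}&=\tfrac12(\alpha_1\dot X-\alpha_2\dot Y)=\kappa\big(\tfrac13(1+\nu)-a\big),\\
F_{yy}&=-\alpha_1\ddot X-\alpha_2\ddot Y=\kappa\big(2b+\tfrac43a-\tfrac29+\tfrac49\nu\big).
\end{align*}
The first is positive because $m>0$, and $F_{tt}F_{yy}-F_{ty}^2=\kappa^2L$.
\end{proof}

\begin{lemma}\label{lem:outside}
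If $y\ge h>0$ and $\xi<1$, then $L>0$.
\end{lemma}

\begin{proof}
Here $\theta\ge\tanh y$. Since $\xi$ is a weighted mean of $\theta$ and $\tanh y$, we have $\tanh y\le\xi<1$. It follows that $0<\nu\le1$ and $0\le\kappa(\theta-\xi)=\xi\cosh y-\sinh y<1$. Thus $a<\frac23$, and both $(\theta-\xi)^2$ and $1-\xi^2$ are at most $\kappa^{-2}$.

We have $\kappa^{-2}\le\tau$, that is, $1-\tau\le h^2\tau^2$. This gives $b\ge\frac13\tau-\frac19\theta^2$. With $a$ and $b$ fixed, $L$ is concave in $\nu$, so it suffices to check $\nu=0$ and $\nu=1$:
\begin{align*}
L|_{\nu=0}&=6a+8b-1-a^2\ge\tfrac83\tau-(\theta-\xi)^2-(1-\xi^2)>0,\\
L|_{\nu=1}&=\tfrac12L|_{\nu=0}+\tfrac12(1+a)^2-a^2>0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:inside}
If $R\le R_*$, then $L>0$ on $(0,y_R]$. If $R>R_*$, there is a $y_1\in(0,y_R)$ such that $L<0$ on $[0,y_1)$ and $L>0$ on $(y_1,y_R]$.
\end{lemma}

\begin{proof}
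Put $g(x):=x\tanh(x/2)$ and
\begin{gather*}
p:=h+y,\quad q:=h-y,\quad P:=g(p),\quad Q:=g(q),\quad C:=2h\coth h,\\
T:=P+Q,\quad V:=P-Q,\quad S:=T+C,\quad\Sigma:=3h^2+y^2=p^2+pq+q^2.
\end{gather*}
Note that $\Sigma$ is constant on $\Gamma_R$. From $\tanh\frac{h\pm y}2=(\sinh h\pm\sinh y)/(\kappa+\cosh y)$ we get $\xi=V/2h$ and $1-\nu=T/C$. Also $\tau=2/C$. Substitution gives two expressions for $D:=9h^2C^2L$:
\begin{align}
D&=8\Sigma S-(3hT-yV)^2-4y^2CS+12hyCV\label{eq:D1}\\
&=4(2-Q)\Sigma S+3q^2Q^2+6qQ\big((p+q)C-pP\big)-W^2,\label{eq:D2}
\end{align}
where $W:=3qP-(C-P)(p-q)$. We shall also use
\begin{equation}\label{eq:tails}
C=2h+\frac{4h}{e^{2h}-1},\qquad g(x)=x-\frac{2x}{e^x+1}.
\end{equation}

\emph{Claim 1: if $Q\le\frac32$, then $D>0$.} Here $q<2$, because $g(2)>\frac32$. By \eqref{eq:tails} and $2h\ge p$, we have $0\le C-P-q\le2p/\sinh p<2$. By \eqref{eq:D2} it suffices to show that $W^2<2\Sigma S$.

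If $W\ge0$, then $W\le3qP-q(p-q)\le q(2P+q)$. As $2P+q\le S$ and $q(2P+q)\le\Sigma$, we get $W^2\le q\Sigma S<2\Sigma S$. If $W<0$, then $p>q$, and $S>\max(2,p)$ gives
\[
W^2\le(q+2)^2(p-q)^2\le(4+6q)(p-q)^2<2(p-q)^2S+6pqS=2\Sigma S.
\]

\emph{Claim 2: where $Q\ge\frac32$, the function $D/S$ is strictly increasing in $y$.} Let $y>0$. We have $q>\frac32$, and for $x\ge q$,
\[
g'(x)-1=\big(1-\tanh\tfrac x2\big)\big(\tfrac12(x+g(x))-1\big)>0,\qquad g''(x)=\frac{1-\frac12g(x)}{\cosh^2(x/2)}\le\frac1{4\cosh^2(x/2)}.
\]
Since $\dot p=1-y/3h>0$ and $\dot q=-1-y/3h<0$, the first inequality gives $V\ge2y$ and $\dot V\ge2$. Together the two inequalities give
\[
\dot T=g'(p)-g'(q)-\frac y{3h}\big(g'(p)+g'(q)\big)<\frac{\sinh y}{\kappa+\cosh y}-\frac{2y}{3h}\le0.
\]
The last step holds because
\[
\tfrac32h\,\frac{\sinh y}y\le\tfrac32\sinh y+\tfrac32q\cosh y\le\sinh q\sinh y+(1+\cosh q)\cosh y=\kappa+\cosh y.
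\]

By \eqref{eq:D1},
\[
\frac DS=8\Sigma-\frac{h^2T^2}S\Big(3-\frac{yV}{hT}\Big)^2+4(I-y^2C),\qquad I:=\frac{3hyCV}S.
\]
The factor $h^2T^2/S=T/\big(h^{-2}+2\coth h/(hT)\big)$ decreases strictly, and $yV/hT\in[0,1]$ increases. So it remains to show that $I-y^2C$ is nondecreasing.

The denominator of $hC/S=2h^2/(2h+T\tanh h)$ decreases. The logarithmic derivative of $hC/S$ is therefore at least $2\dot h/h\ge-2/(3y)$, and
\[
\dot I\ge\frac{3hC}S\Big(\frac V3+y\dot V\Big)\ge\frac{8hyC}S.
\]
Since $h\ge q$ and $e^q>3$, we have $\frac{4h}{e^{2h}-1}\le\frac{4q}{e^{2q}-1}\le\frac{2q}{e^q+1}$. So $S\le4h$ by \eqref{eq:tails}. Hence $\dot I\ge2yC$, which is at least the derivative of $y^2C$ because $C$ decreases. This proves Claim 2.

As $y$ runs from $0$ to $y_R$, the number $Q$ decreases to $0$. By the two claims, $D$ is positive on $(0,y_R]$ if $D(0)\ge0$, and changes sign exactly once otherwise. At $y=0$ we have $h=R/\sqrt2$ and
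\[
D=3h^2(8S-3T^2)=36h^3\tanh^2\tfrac h2\,\Big(2\coth\tfrac h2+\tfrac23\coth^3\tfrac h2-h\Big).
\]
The last factor is strictly decreasing in $h$ and vanishes at $h_*$.
\end{proof}

\begin{proposition}\label{prop:max}
There is a $y_0=y_0(R)\in[0,y_R)$, which vanishes if and only if $R\le R_*$, with the following properties. The maximum of $\Psi_1$ on $\Gamma_R$ is attained exactly at $\pm y_0$. Each $y\in(y_0,y_R]$ is the only maximum point on $\Gamma_R$ of some $\Psi_\rho$ with $\rho<1$.
\end{proposition}

\begin{proof}
On $[0,y_R]$ we have $X,Y>0$ and $\dot Y<0<\dot X$. With $s$ the optimal scale,
\[
\dot\Psi_\rho=\frac s{1+s^3}(\dot X+\rho s\dot Y).
\]
As a function of $\rho$, the product $\rho s$ has positive derivative and runs from $0$ to $\infty$. So there is a smooth function $\varrho(y)$ such that $\dot\Psi_\rho(y)$ has the sign of $\varrho(y)-\rho$. By implicit differentiation and Lemma \ref{lem:hess}, $\dot\varrho$ has the sign of $-L$.

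By symmetry $\varrho(0)=1$. At $y_R$, with $x:=e^{-4h/3}<1$, we have $Y/X=x^2$ and $\dot X=-x\dot Y$. Since $x^2>(2x^2-x^{-1})/(2-x^3)$, the optimal scale for $\rho=1$ exceeds $x$. Thus $\varrho(y_R)<1$. Lemma \ref{lem:inside} now gives a $y_0<y_R$, zero exactly when $R\le R_*$, such that $\varrho>1$ on $(0,y_0)$, $\varrho(y_0)=1$, and $\varrho$ decreases strictly on $[y_0,y_R]$.

Take $y\in[y_0,y_R]$ and $\rho:=\varrho(y)\le1$. Then $y$ is the only maximum point of $\Psi_\rho$ on $[0,y_R]$, and $\dot\Psi_\rho(y_R)\le0$. By Lemmas \ref{lem:hess} and \ref{lem:outside}, every critical point from $y_R$ onwards is a nondegenerate maximum. So $\Psi_\rho$ decreases strictly beyond $y_R$.

It remains to compare mirror images when $\rho<1$. At a point with positive parameter we have $X>\max(Y,0)$. The pair $(\rho X,\,Y+(1-\rho)(X-Y))$ then lies on the segment from $(X,\rho Y)$ to $(\rho Y,X)$. Monotonicity, convexity and symmetry of $G$ give $G(Y,\rho X)<G(X,\rho Y)$. So no negative parameter is a maximum point.
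\end{proof}

\subsection{Proof of Theorem \ref{thm:three}}

\begin{proof}[Proof of Theorem \ref{thm:three} and of Part (2) of Theorem \ref{thm:main}]
By Proposition \ref{prop:max}, $m(R)=m_1(R)$, and the opening assertions hold with $\beta=\frac23y_0$. The case $\lambda=0$ is covered by Part (3) of Theorem \ref{thm:main}. By mirror symmetry we may assume that $y(\lambda)\ge0$.

If $y(\lambda)\ge y_0(|\lambda|)$, then Propositions \ref{prop:cal} and \ref{prop:max} show that every $f$ with $\EA(f)\le|\lambda|$ is affine. This proves (1).

Now let $y(\lambda)<y_0(|\lambda|)$, and put $r:=\Psi(\lambda)$. Then $r\ge\frac12(X+Y)>1=m(0)$ and $r<m(|\lambda|)$. So $R':=m^{-1}(r)$ is defined and less than $|\lambda|$. Proposition \ref{prop:cal} gives $\delta(\Fc)\ge R'$.

For the reverse inequality, take
\[
\chi:=z(z^2-2rz+r),\qquad\eta:=rz^2-2rz+1.
\]
The roots of $\chi$ satisfy $0<z_-<1<r<z_+$. We have $\eta(0)/\chi'(0)=1/r$, while $\eta(z_\pm)=(r-1)(z_\pm^2-1)$ and $\chi'(z_\pm)=2z_\pm(z_\pm-r)$ have the same sign. Lemma \ref{lem:pencil} therefore gives a rank-one line of symmetric matrices $Z_J$ with characteristic polynomials
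\[
\chi+J\eta=z^3-r(2-J)z^2-r(2J-1)z+J.
\]

Let $J=s^3\in(\frac12,2)$. By Descartes' rule, $Z_J$ has two positive eigenvalues and one negative one. They are $se^{\mu_1},-se^{\mu_2},se^{\mu_3}$ for a point $\mu=\mu^J$ of our half-plane, which depends continuously on $J$. Comparing coefficients gives
\[
sX(\mu^J)=r(2-J),\qquad s^2Y(\mu^J)=r(2J-1).
\]
The pair $(X,Y)$ determines the cubic, and hence $\mu$. So $\mu^{1/J}$ is the mirror image of $\mu^J$. By \eqref{eq:scale}, $\Psi(\mu^J)=r$ for all these $J$, and $\lambda=\mu^{J_0}$ for some $J_0\in(\frac12,1]$.

As $J$ decreases from $J_0$ to $\frac12$, we have $X\ge Y$, and $XY=r^2(5-2J-2/J)$ decreases to $0$. So $\mu^J$ moves through $\af^+\cap\{y\ge0\}$ until it reaches the wall $y=h$. The difference $y(\mu^J)-y_0(|\mu^J|)$ is negative at the start and positive at the wall. It is continuous, since $y_0(R)$ is the only nonnegative maximum point of $\Psi$ on $\Gamma_R$. Hence it vanishes at some $J_1<J_0$. There $m(|\mu^{J_1}|)=r$, so $|\mu^{J_1}|=|\mu^{1/J_1}|=R'$.

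Thus $EZ_{J_0}$ lies on the rank-one segment from $EZ_{J_1}$ to $EZ_{1/J_1}$, and both ends belong to
\[
U:=\{B:\tfrac12<\det B<2,\ |\mu(B)|<R'+\varepsilon\}
\]
for any $\varepsilon>0$. Rescale so that $\det\varphi=J_0$. Then $\varphi$ differs from $EZ_{J_0}$ by left and right rotations, so $\varphi\in U^{lc}$. Theorem \ref{thm:MS} gives $\delta(\Fc)\le R'+\varepsilon$, which proves (2).

Part (2) of Theorem \ref{thm:main} follows: $\beta(R)=0$ for $R\le R_*$, and for $R>R_*$ we may take $\lambda_2=0$.
\end{proof}

Let $R_n$ be the largest radius such that the affine maps minimize $\EA$ whenever $|\lambda|\le R_n$. We have shown that $R_3=R_*$ and that $R_n\ge\frac12$.

\begin{example}[{\bf $R_n<5$ for all $n\ge3$}]
Apply Lemma \ref{lem:pencil} to $\chi=(z-e^h)(z-e^{-h})(z+1)$ and $\eta=z^2-z$. Along the resulting rank-one line, the determinant and $\frac12(X+Y)=2\cosh h\cosh\frac y3-\cosh\frac{2y}3$ are constant. Starting from $y=0$, the quantity $|\mu|^2$ therefore changes by
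\[
\frac23y^2\Big(1-\frac{h(\cosh h-2)}{3\sinh h}\Big)+O(y^4).
\]
For $h=\frac72$ this is negative when $y\ne0$ is small. Multiply by $E$, append an identity block and apply Theorem \ref{thm:MS}. We find that the affine maps are not extremal for $\lambda=(\frac72,0,\dots,0,-\frac72)$, even among maps of constant Jacobian. Here $|\lambda|<5$.
\end{example}

\begin{problem}[{\bf The sharp radius in higher dimensions}]
Determine $R_n$ for $n\ge4$. Is it still a vector $(h,0,\dots,0,-h)$ at which the affine maps first cease to be extremal?
\end{problem}

\begin{problem}
In case (2) of Theorem \ref{thm:three}, for which pairs of tori is the infimum attained?
\end{problem}

\end{document}
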